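\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\e{{\mathbf{\,e}}}
\def\ep{{\mathbf{\,e}}_p}
\def\vh{{\mathbf h}}

\begin{document}

\title[Exponential sums with polynomial exponents]{On exponential sums with polynomial exponents modulo every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11L07, 11T23, 11N36, 11K38}
\keywords{exponential sums, polynomial sequences, multiplicative subgroups, large sieve}

\begin{abstract}
We extend the bound of Bourgain, Glibichuk and Konyagin from the powers $\lambda^n$ to the powers $\lambda^{f(n)}$ with an integer polynomial $f$ of any degree. If $\lambda$ has order $t\ge p^{\varepsilon}$ modulo a prime $p$ and $f$ is nondegenerate modulo $t$, we obtain a power saving for exponential sums with $\lambda^{f(n)}$, $n\le T$, as soon as $T\ge\min\{t,p^{7/8+\varepsilon}\}$. No averaging over $p$ is needed. In comparison, the exponential large sieve of Chang, Kerr and Shparlinski applies to almost all primes and to exponents of size at most $n^{2-\varepsilon}$. We deduce a large sieve inequality with arbitrary weights for polynomial exponents, and the joint uniform distribution of $\lambda^{f_1(n)},\ldots,\lambda^{f_r(n)}$ modulo almost all primes.
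\end{abstract}
\maketitle

\section{Introduction}

Exponential sums with exponential functions govern the distribution of powers in residue rings and have many applications, see~\cite{KS}. For the consecutive powers $\lambda^n$ of an element of order $t$ modulo a prime $p$, Heath-Brown and Konyagin~\cite{HBK} have obtained a power saving when $t\ge p^{1/3+\varepsilon}$. Bourgain, Glibichuk and Konyagin~\cite{BGK} have reached the range $t\ge p^\varepsilon$, and Bourgain~\cite{Bour1} has done the same for linear combinations of several exponential functions. Much less is known about $\lambda^{s_n}$ when the sequence $\cS=\{s_n\}_{n=1}^T$ is sparse.

One approach is to average over the modulus. With $\e_r(z)=\exp(2\pi iz/r)$ and complex weights $\Gamma=\{\gamma_n\}_{n=1}^T$, this leads to the sums
$$
V_\lambda(\Gamma,\cS;T,X)=\sum_{p\le X}\max_{\gcd(a,p)=1}\left|\sum_{n\le T}\gamma_n\ep(a\lambda^{s_n})\right|^2
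$$
and to the exponential large sieve of Garaev and Shparlinski~\cite{GarShp}. Garaev~\cite{Gar} has treated arbitrary increasing sequences with $s_n\le n^{15/14+o(1)}$, and Chang, Kerr and Shparlinski~\cite{CKS} those with $s_n\le n^{2-\varepsilon}$. These results need $T>X$, allow exceptional primes, and stop just short of the squares.

A second approach, due to Friedlander, Hansen and Shparlinski~\cite{FHS}, works for an individual prime, see also~\cite{Bour2,FKS}. It requires $\cS$ to be invariant modulo $t$ under many dilations, and so it covers the monomials $s_n=n^d$. A general polynomial has no such symmetry. Even for $s_n=n^3+n$ and a prime $t=(p-1)/2$, we are not aware of an earlier bound $o(t)$ for the sum over a full period.

Here we obtain a power saving for {\it all polynomials}, modulo {\it every prime}, in the range $t\ge p^\varepsilon$ of~\cite{BGK}. Moreover, $p^{7/8+\varepsilon}$ terms always suffice, whatever the degree. Any result for an individual prime has to use the arithmetic of $\cS$, since an arbitrary sequence can be chosen so that all the residues $\lambda^{s_n}$ lie in a short interval.

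Our argument uses two different characteristics. Suppose that $t$ is prime and let $K(s)+1$ be the number of solutions to $f(n)\equiv s \bmod t$. We have to estimate $\sum_s K(s)\ep(a\lambda^s)$. The $2k$th moment of this sum over $a$ is $p$ times the sum of $K(h_1)\cdots K(h_{2k})$ over the solutions to
$$
\lambda^{h_1}+\ldots+\lambda^{h_k}\equiv\lambda^{h_{k+1}}+\ldots+\lambda^{h_{2k}} \bmod p.
$$
The set of solutions is invariant under a common shift of all $h_i$, so each product may be replaced by its average over shifts. This average is given by point counts on curves over $\F_t$, where the Weil bound saves $t^{1/2}$. On the other hand, the bound of~\cite{BGK} over $\F_p$ shows that for large $k$ there are only $O(t^{2k}/p)$ solutions. Thus the whole moment is $O(t^{2k-1/2})$, which is less than the trivial bound for one of its terms.

Averaging over the short linear relations of a code in order to detect correlation with a codeword is an idea from local testing, see Kaufman and Sudan~\cite{KaSu} and Kopparty and Saraf~\cite{KoSa}. We also use the standard amplification over cosets as in~\cite{HBK,KS}, and our local estimate is a ``sum of products'' of the type studied by Fouvry, Kowalski and Michel~\cite{FKM}.

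We then return to averages over primes. We prove a large sieve inequality with arbitrary weights for polynomial exponents of any degree, and an analogue of the theorem of Weyl for several polynomials at once.

\section{Main results}

We reserve the letters $p$ and $\ell$ for primes. The constants implied by $O$ and $\ll$, and the rate of decay in $p^{o(1)}$, may depend on the parameters $d$, $k$, $\varepsilon$ and $\eta$. In the results on average over $p$ they may also depend on the fixed integer $\lambda$ and the fixed polynomials. In these results we omit the primes $p\mid\lambda$ and write $t_p$ for the order of $\lambda$ modulo $p$.

We call $f(x)=c_0+c_1x+\ldots+c_dx^d\in\Z[x]$ {\it nondegenerate modulo $t$\/} if
$$
\gcd(c_1,\ldots,c_d,t)=1.
$$
This is only a normalisation. If the greatest common divisor is $g$, one replaces $\lambda$, $t$ and $f$ by $\lambda^g$, $t/g$ and $(f-c_0)/g$.

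Let $\cP_d$ be the space of Laurent polynomials
$$
P(z)=\sum_{1\le |j|\le d}a_jz^j,\qquad a_j\in\F_p.
$$
Given $f$ and an element $\lambda\in\F_p^*$ of order $t$, we put
$$
\sigma(P,b;T)=\sum_{n=1}^T\ep\left(P(\lambda^{f(n)})\right)\e_t(bn).
$$

\begin{theorem}
\label{thm:main1}
For any integer $d\ge1$ and any $\varepsilon>0$ there is $\delta>0$ with the following property. Let $p$ be a prime, let $\lambda\in\F_p^*$ be of order $t\ge p^\varepsilon$, and let $f\in\Z[x]$ be of degree at most $d$ and nondegenerate modulo $t$. Then for every nonzero $P\in\cP_d$ and all integers $b$ and $T\ge t^{1-\delta}$, we have
$$
\sigma(P,b;T)\ll Tp^{-\delta}.
$$
\end{theorem}

The case $f(x)=x$, $P(z)=az$, $b=0$, $T=t$ is the theorem of~\cite{BGK}. A condition of the form $t\ge p^\varepsilon$ is necessary for such a saving: by the Parseval identity, for $t<p/2$ there is $a\ne0$ with $|\sigma(az,0;t)|\gg t^{1/2}$.

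For linear $P$ we obtain an explicit range which does not depend on the degree of $f$.

\begin{theorem}
\label{thm:main2}
Let $d$, $\varepsilon$, $p$, $\lambda$, $t$ and $f$ be as in Theorem~\ref{thm:main1}. There is $\delta>0$, depending only on $d$ and $\varepsilon$, such that for $T\ge p^{7/8+\varepsilon}$ we have
\begin{equation}
\label{eq:78}
\max_{\gcd(a,p)=1}\left|\sum_{n\le T}\ep(a\lambda^{f(n)})\right|\ll Tp^{-\delta}.
\end{equation}
Furthermore, if $t$ is square-free, then for every $T\le t$ we have
\begin{equation}
\label{eq:explicit}
\max_{\gcd(a,p)=1}\left|\sum_{n\le T}\ep(a\lambda^{f(n)})\right|\le\left(t^{7/8}+p^{1/4}t^{1/2}\right)p^{o(1)}.
\end{equation}
\end{theorem}

By the Erd\H{o}s--Tur\'an inequality, the fractional parts of $\lambda^{f(n)}/p$, $n\le T$, therefore have discrepancy $O(p^{-\delta}\log p)$ once $T\ge\min\{t,p^{7/8+\varepsilon}\}$.

Nondegeneracy is preserved by shifts of the variable, so~\eqref{eq:78} holds over any interval of length $T$. Fix $k>1/\delta$ and take $k$ disjoint intervals of length $T$. By orthogonality, for any integer $a$ the congruence
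$$
a+\lambda^{f(n_1)}+\ldots+\lambda^{f(n_k)}\equiv0\bmod p
$$
has $T^k/p+O(T^kp^{-k\delta})$ solutions with $n_i$ in the $i$th interval. This applies to the integers with almost all digits prescribed which are studied in~\cite{CKS}. Namely, let $\lambda=2$, let $f$ be positive and increasing, and let $a$ have zero bits at the positions $f(1),\ldots,f(kT)$. Then for each large prime $p$ satisfying the conditions of~\eqref{eq:78}, one obtains a multiple of $p$ by changing exactly $k$ of these bits.

Averaging over $p$ allows us to insert arbitrary weights.

\begin{theorem}
\label{thm:main3}
Fix an integer $\lambda\ge2$ and a nonconstant $f\in\Z[x]$, and let $\cS=\{f(n)\}_{n=1}^T$. There is $\rho>0$, depending only on $\deg f$, such that for any complex weights $\Gamma=\{\gamma_n\}_{n=1}^T$ we have
$$
V_\lambda(\Gamma,\cS;T,X)\ll\left(X^2+X^{1-\rho}T\right)\sum_{n\le T}|\gamma_n|^2.
$$
\end{theorem}

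This gives a power saving for $T\ge X^{1+\varepsilon}$, the same length as in~\cite[Theorem~2.2]{CKS}, for exponents of any polynomial rate of growth. For example, the powers $\lambda^{f(\ell)}$ with primes $\ell\le X^{1+\varepsilon}$ are uniformly distributed modulo almost all $p\le X$.

Next we consider several polynomials.

\begin{theorem}
\label{thm:main4}
Fix an integer $\lambda\ge2$ and nonconstant polynomials $f_1,\ldots,f_r\in\Z[x]$ with nonconstant pairwise differences. Then, as $X\to\infty$,
$$
\sum_{p\le X}\ \max_{(a_1,\ldots,a_r)\in\F_p^r\setminus\{\mathbf 0\}}\left|\frac1{t_p}\sum_{n=1}^{t_p}\ep\left(\sum_{i=1}^ra_i\lambda^{f_i(n)}\right)\right|=o\left(\frac X{\log X}\right).
$$
\end{theorem}

Both conditions on the polynomials are clearly necessary. In particular, if $\deg f\ge2$, then the blocks $(\lambda^{f(n+1)},\ldots,\lambda^{f(n+r)})$ of any fixed length are uniformly distributed over a period modulo almost all primes. For linear $f$ this fails already for $r=2$.

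Finally, we record what the method gives for general weights and an individual prime. Put $\gamma_n=0$ for $n\notin[1,T]$ and define
$$
C_k(\Gamma)=\max\left|\sum_{n\in\Z}\prod_{i=1}^k\gamma_{n+h_i}\overline{\gamma_{n+h_{k+i}}}\right|,
$$
where the maximum is over pairwise distinct integers $h_1,\ldots,h_{2k}$. This is a version of the correlation measure of Mauduit and S\'ark\"ozy~\cite{MaSa}.

\begin{theorem}
\label{thm:main5}
For any $\varepsilon>0$ there is an integer $k$ such that for any prime $p$, any $\lambda\in\F_p^*$ of order at least $p^\varepsilon$, any $T\ge p^\varepsilon$ and any weights with $|\gamma_n|\le1$, we have
$$
\max_{\gcd(a,p)=1}\left|\sum_{n\le T}\gamma_n\ep(a\lambda^n)\right|\ll T\left(\frac{1+C_k(\Gamma)}T\right)^{1/(2k)}.
$$
\end{theorem}

For instance, together with the Weil bound this gives a power saving for the sums of $\ep(a\lambda^n+bn^{-1})$, $a,b\in\F_p^*$, over $n\le T$ with $p^{1/2+\varepsilon}\le T<p$.

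\section{Preliminary results}

We may always assume that $p$ is large. We write $\omega(q)$ for the number of distinct prime factors of $q$, and we often use that for $q\le p$ and a fixed $c$, both $c^{\omega(q)}$ and the number of divisors of $q$ are at most $p^{o(1)}$. We also use the completing technique~\cite[Section~12.2]{IwKow}: a function $\Psi$ of period $t\le p$ satisfies
\begin{equation}
\label{eq:complete}
\sum_{n\le T}\Psi(n)\ll\left(\frac Tt+\log p\right)\max_{b\in\Z}\left|\sum_{n=1}^t\Psi(n)\e_t(bn)\right|.
\end{equation}

Our first lemma is essentially~\cite[Theorem~2]{Bour1}.

\begin{lemma}
\label{lem:Bour}
For any $d\ge1$ and $\varepsilon>0$ there is $\kappa=\kappa(d,\varepsilon)>0$ such that for any $\xi\in\F_p^*$ of order at least $p^\varepsilon$, any nonzero $P\in\cP_d$, any $Y\ge p^\varepsilon$ and any real $\theta$, we have
$$
\sum_{y\le Y}\ep(P(\xi^y))\exp(2\pi i\theta y)\ll Yp^{-\kappa}.
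$$
\end{lemma}

\begin{proof}
The theorem of Bourgain states that if $a_j,\vartheta_j\in\F_p^*$ for $1\le j\le r$, all $\vartheta_j$ and all $\vartheta_i/\vartheta_j$ with $i\ne j$ have order greater than $p^\eta$, and $Y>p^\eta$, then
$$
\sum_{y\le Y}\ep(a_1\vartheta_1^y+\ldots+a_r\vartheta_r^y)\ll Yp^{-\kappa_0},
$$
where $\kappa_0>0$ and the implied constant depend only on $r$ and $\eta$. Taking for the $\vartheta_j$ the relevant powers of $\xi$, we obtain the case $\theta=0$. For general $\theta$ we apply the van der Corput inequality with the shifts $1\le h\le p^{\varepsilon/2}$. It removes $\theta$ and replaces $P(z)$ by $P(\xi^hz)-P(z)$, which is a nonzero element of $\cP_d$ because $dh<p^\varepsilon$.
\end{proof}

For $r\mid p-1$, let $\cH_r$ be the subgroup of $\F_p^*$ of order $r$. Below, $\cP$ denotes either $\cP_d$ or its subspace $\{az:a\in\F_p\}$, and
$$
M_k(r)=\sum_{Q\in\cP}\left|\sum_{z\in\cH_r}\ep(Q(z))\right|^{2k}.
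$$
For $x\in\F_p^*$ we write $Q_x(z)=Q(xz)$. The map $Q\mapsto Q_x$ permutes $\cP$.

\begin{lemma}
\label{lem:energy}
For $\cP=\{az:a\in\F_p\}$ we have $M_2(r)\ll r^4+pr^{5/2}$.
\end{lemma}

\begin{proof}
The quantity $M_2(r)/p$ is the number of solutions to $z_1+z_2=z_3+z_4$ in $\cH_r$, which is $O(r^{5/2})$ for $r<p^{2/3}$ by~\cite[Lemma~3]{HBK}. For $r\ge p^{2/3}$, the bound $p^{1/2}$ for Gauss sums and the Parseval identity give $M_2(r)\le r^4+p^2r\le2r^4$.
\end{proof}

The next lemma contains all the algebraic geometry needed for Theorems~\ref{thm:main1} and~\ref{thm:main2}.

\begin{lemma}
\label{lem:local}
Let $k\ge1$, let $f\in\F_\ell[x]$ with $1\le\deg f\le d$, let $b\in\F_\ell$, and put
$$
w(s)=\sum_{x\in\F_\ell,\ f(x)=s}\e_\ell(bx).
$$
There are a decomposition $w=L+K$ and a set $\cZ=-\cZ\subseteq\F_\ell$ with at most $d^2$ elements such that:
\begin{enumerate}
\item[(i)] $L(s)=\alpha\e_\ell(\beta s)$ for some $|\alpha|\le1$ and $\beta\in\F_\ell$, and $|K(s)|\le d+1$;
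\item[(ii)] if $h_1,\ldots,h_{2k}\in\F_\ell$ and there is an index $i$ with $h_i-h_j\notin\cZ$ for all $j\ne i$, then
\begin{equation}
\label{eq:local}
\sum_{s\in\F_\ell}\prod_{j=1}^kK(s+h_j)\overline{K(s+h_{k+j})}\ll\ell^{1/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $|w|\le d$. If $\deg f=1$ we take $L=w$, and if $\ell$ is bounded in terms of $d$ and $k$ we take $L=0$. In both cases $\cZ=\{0\}$ will do.

Now let $\deg f\ge2$ and let $\ell>d$ be large. We take $L=1$ if $b=0$ and $L=0$ otherwise. Let $\cC\subseteq\overline{\F}_\ell$ be the set of values of $f$ at the zeros of $f'$, and put $\cZ=(\cC-\cC)\cap\F_\ell$. By symmetry we may assume that $i=1$ in~(ii).

Let $\Omega_j$ be the splitting field of $f(x)-s-h_j$ over $\overline{\F}_\ell(s)$, and let $\Omega$ be the compositum of $\Omega_2,\ldots,\Omega_{2k}$. Each $\Omega_j$ is a Galois extension of degree prime to $\ell$ whose finite branch points lie in $\cC-h_j$. By our assumption, $\cC-h_1$ is disjoint from $\cC-h_j$ for all $j\ge2$. Hence $\Omega_1\cap\Omega$ is a tame extension of $\overline{\F}_\ell(s)$ which is unramified outside infinity, and by the Riemann--Hurwitz formula it is trivial. Since $f(x)-s-h_1$ is irreducible over $\overline{\F}_\ell(s)$, it remains irreducible over $\Omega$.

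For $I\subseteq\{1,\ldots,2k\}$, let $Y_I$ be the affine curve
$$
f(x_j)=s+h_j,\qquad j\in I,
$$
in the coordinates $s$ and $x_j$, $j\in I$. Its degree is $O(1)$. Its coordinate ring is free over $\F_\ell[s]$, so every geometric component dominates the $s$-line. If $1\notin I$, the function field of a geometric component of $Y_I$ embeds in $\Omega$ over $\overline{\F}_\ell(s)$. Thus exactly one geometric component of $Y_{I\cup\{1\}}$ lies above it, and $x_1$ has degree $\deg f\ge2$ over that function field.

Suppose that $b=0$. Expanding all factors $K=w-1$ except the first, we write the sum in~\eqref{eq:local} as
$$
\sum_{I\subseteq\{2,\ldots,2k\}}\pm\left(\#Y_{I\cup\{1\}}(\F_\ell)-\#Y_I(\F_\ell)\right).
$$
The above bijection between components commutes with the Frobenius map, so both curves have the same number $c$ of geometric components defined over $\F_\ell$. By the Weil bound, in the form of~\cite{LaWe}, both have $c\ell+O(\ell^{1/2})$ rational points. This proves~\eqref{eq:local}.

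Suppose that $b\ne0$. Then the sum in~\eqref{eq:local} is the sum of
$$
\e_\ell\left(b(x_1+\ldots+x_k-x_{k+1}-\ldots-x_{2k})\right)
$$
over the rational points of $Y_{\{1,\ldots,2k\}}$. The linear form is nonconstant on each geometric component, since $x_1$ does not lie in the field generated by the other coordinates. By a theorem of Bombieri~\cite[Theorem~6]{Bom}, for large $\ell$ an additive character sum along a curve of bounded degree, with a polynomial of bounded degree which is nonconstant on each geometric component, is $O(\ell^{1/2})$.
\end{proof}

To deal with orders which are not square-free we need to remove the critical points of $f$.

\begin{lemma}
\label{lem:crit}
Let $u\le p$, let $f$ be of degree at most $d$ and nondegenerate modulo $u$, and for $D\ge1$ let
$$
\cG(u,D)=\{n\bmod u~:~\gcd(f'(n),u)\le D\}.
$$
Then at most $uD^{-1/d}p^{o(1)}$ residues lie outside $\cG(u,D)$. Moreover, for any $s$, the congruence $f(n)\equiv s\bmod u$ has at most $D^3p^{o(1)}$ solutions in $\cG(u,D)$.
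\end{lemma}

\begin{proof}
By a result of Konyagin~\cite{Kon}, a polynomial of degree at most $d$ whose content is prime to $g$ has $O(g^{1-1/d})$ roots modulo $g$. For $g\mid u$, the greatest common divisor of $g$ and the coefficients of $f'$ divides $d!$, so the same bound holds for $f'$. Summing the resulting bound $O(ug^{-1/d})$ over the divisors $g>D$ of $u$ gives the first claim.

For the second claim we fix $g=\gcd(f'(n),u)\le D$. It is enough to show that for $\ell^e\,\|\,u$ and $\ell^j\,\|\,g$ there are at most $d\ell^{3j}$ possibilities for $n$ modulo $\ell^e$. For $j=0$ this follows from the Hensel lemma, and for $j=e$ it is trivial. Let $1\le j<e$. If two solutions satisfy $n'\equiv n\bmod\ell^{j+1}$, then by the Taylor formula $f(n')-f(n)$ is $n'-n$ times an integer exactly divisible by $\ell^j$. Hence $n'\equiv n\bmod\ell^{e-j}$, which leaves at most $\ell^{2j+1}\le\ell^{3j}$ possibilities.
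\end{proof}

We also need the classical large sieve, see~\cite[Theorem~7.11]{IwKow}.

\begin{lemma}
\label{lem:sieve}
For any $R\ge1$ and any complex $\gamma_1,\ldots,\gamma_T$, we have
$$
\sum_{r\le R}\ \sum_{\substack{c\bmod r\\ \gcd(c,r)=1}}\left|\sum_{n\le T}\gamma_n\e_r(cn)\right|^2\le(R^2+T)\sum_{n\le T}|\gamma_n|^2.
$$
\end{lemma}

The last lemma is well known, see~\cite[Lemma~3.3]{CKS}.

\begin{lemma}
\label{lem:ord}
For a fixed integer $\lambda\ge2$, there are $O(Z^2)$ primes with $t_p\le Z$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:proof1}

\subsection{Initial transformations}
By~\eqref{eq:complete}, it suffices to find $\delta_0=\delta_0(d,\varepsilon)>0$ with
\begin{equation}
\label{eq:goal}
\max_{b\in\Z}|\sigma(P,b;t)|\ll tp^{-\delta_0},
\end{equation}
since the theorem then holds with $\delta=\delta_0/3$.

Write $t=uq$, where $q$ is the product of the primes which divide $t$ exactly once, and let $v$ be the largest integer with $v^2\mid t$. Then $\gcd(u,q)=1$, and since $\lfloor e/2\rfloor\ge e/3$ for $e\ge2$, we have
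\begin{equation}
\label{eq:v}
v\ge u^{1/3}.
\end{equation}
We factor $\lambda=\nu\mu$, where $\nu$ is of order $u$ and $\mu$ is of order $q$. Given $b$, we choose $b_1$ with $b_1u\equiv b\bmod q$ and put
$$
W(Q)=\sum_{n\bmod q}\ep\left(Q(\mu^{f(n)})\right)\e_q(b_1n).
$$
By the Chinese remainder theorem, for any set $\cG$ of residues modulo $u$,
\begin{equation}
\label{eq:CRT}
\Biggl|\sum_{\substack{n\bmod t\\ (n\bmod u)\in\cG}}\ep\left(P(\lambda^{f(n)})\right)\e_t(bn)\Biggr|\le\sum_{n\in\cG}\left|W\left(P_{\nu^{f(n)}}\right)\right|.
\end{equation}
We estimate $\sigma$ directly when $v$ is large, and use~\eqref{eq:CRT} otherwise.

\subsection{The sum $\sigma$ for large $v$}
In this case $f$ is linear modulo $t$ along suitable progressions.

\begin{lemma}
\label{lem:square}
Let $\eta>0$, $v\ge p^\eta$ and $T\ge p^\eta t/v$. Then for any nonzero $P\in\cP_d$ we have $\sigma(P,b;T)\ll Tp^{-\delta_1}$ with some $\delta_1=\delta_1(d,\eta)>0$.
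\end{lemma}

\begin{proof}
Since $t\mid(t/v)^2$, we have
$$
\lambda^{f(n+yt/v)}=\lambda^{f(n)}\xi_n^y,
$$
where $\xi_n=\lambda^{f'(n)t/v}$ is of order $v/\gcd(f'(n),v)$. Let $Y=\lceil p^{\eta/2}\rceil$. Averaging over the shifts $n\mapsto n+yt/v$ with $1\le y\le Y$, we obtain
$$
|\sigma(P,b;T)|\le\frac1Y\sum_{n\le T}\left|\sum_{y\le Y}\ep\left(P(\lambda^{f(n)}\xi_n^y)\right)\e_v(by)\right|+O(Tp^{-\eta/2}).
$$
As $T\ge t/v\ge v$, Lemma~\ref{lem:crit} shows that $\gcd(f'(n),v)>v^{1/2}$ for at most $Tv^{-1/(2d)}p^{o(1)}$ integers $n\le T$. For all other $n$ the order of $\xi_n$ is at least $p^{\eta/2}$, and Lemma~\ref{lem:Bour} applies to the inner sum.
\end{proof}

\subsection{The sums $W(Q)$}
The following estimate is the core of the proof.

\begin{lemma}
\label{lem:moment}
For any fixed $k\ge1$ and any nonzero $P\in\cP$, we have
$$
\sum_{x\in\cH_u}|W(P_x)|^{2k}\le q^kp^{o(1)}\max_{r\mid q}\frac{M_k(r)}{r^{k+1/2}}.
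$$
\end{lemma}

\begin{proof}
Collecting the terms with $f(n)\equiv s\bmod q$ and using the Chinese remainder theorem, we obtain
$$
W(Q)=\sum_{s\bmod q}\ep(Q(\mu^s))\prod_{\ell\mid q}w_\ell(s).
$$
Each $w_\ell$ is a function as in Lemma~\ref{lem:local}, because the reduction of $f$ modulo $\ell$ is a nonconstant polynomial. Let $L_\ell$, $K_\ell$ and $\cZ_\ell$ be given by that lemma. Then $W=\sum_{m\mid q}W_m$, where
$$
W_m(Q)=\sum_{s\bmod q}F_m(s)\ep(Q(\mu^s)),\qquad F_m=\prod_{\ell\mid m}K_\ell\prod_{\ell\mid q/m}L_\ell.
$$
By the H\"older inequality, it is enough to prove the bound for each $W_m$.

We have $F_m(s+m)=\zeta F_m(s)$ with a root of unity $\zeta$ independent of $s$. Therefore $|W_m(Q_y)|=|W_m(Q)|$ for all $y$ in the group $\cH_{q/m}$ generated by $\mu^m$. The products $xy$ with $x\in\cH_u$ and $y\in\cH_{q/m}$ are pairwise distinct. Since $P\ne0$, each element of $\cP$ occurs at most $d$ times among the $P_{xy}$. Hence
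\begin{equation}
\label{eq:amplify}
\sum_{x\in\cH_u}|W_m(P_x)|^{2k}\le\frac{dm}q\sum_{Q\in\cP}|W_m(Q)|^{2k}.
\end{equation}

Let $\cR$ be the set of $\vh=(h_1,\ldots,h_{2k})\in(\Z/q\Z)^{2k}$ such that
$$
\sum_{i=1}^k\left(Q(\mu^{h_i})-Q(\mu^{h_{k+i}})\right)=0\qquad\text{for all }Q\in\cP.
$$
By orthogonality,
$$
\sum_{Q\in\cP}|W_m(Q)|^{2k}=\#\cP\sum_{\vh\in\cR}\prod_{i=1}^kF_m(h_i)\overline{F_m(h_{k+i})}.
$$
Since $Q\mapsto Q_{\mu^s}$ permutes $\cP$, the set $\cR$ is invariant under $\vh\mapsto\vh+(s,\ldots,s)$. Averaging over $s$, we arrive at the identity
\begin{equation}
\label{eq:key}
\sum_{Q\in\cP}|W_m(Q)|^{2k}=\#\cP\sum_{\vh\in\cR}A_m(\vh),
\end{equation}
where
$$
A_m(\vh)=\frac1q\sum_{s\bmod q}\prod_{i=1}^kF_m(s+h_i)\overline{F_m(s+h_{k+i})}.
$$

We say that $\vh$ is {\it paired at $\ell$\/} if for each $i$ there is $j\ne i$ with $h_i-h_j\in\cZ_\ell$ modulo $\ell$. Let $g(\vh)$ be the product of the primes $\ell\mid m$ at which $\vh$ is paired. The average $A_m(\vh)$ is a product of averages modulo the primes $\ell\mid q$. All of them are $O(1)$, and by~\eqref{eq:local} those with $\ell\mid m/g(\vh)$ are $O(\ell^{-1/2})$. Thus
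\begin{equation}
\label{eq:Am}
|A_m(\vh)|\le(g(\vh)/m)^{1/2}p^{o(1)}.
\end{equation}

We now fix $g\mid m$ and count the $\vh\in\cR$ with $g(\vh)=g$. For $\ell\mid g$, join distinct indices $i$ and $j$ whenever $h_i-h_j\in\cZ_\ell$. This graph on $2k$ vertices has no isolated vertex, so it has at most $k$ components. One coordinate in a component determines the others modulo $\ell$ up to $O(1)$ choices. So $\vh$ lies in one of $O(\ell^k)$ classes modulo $\ell$, and hence in one of at most $g^kp^{o(1)}$ classes modulo $g$.

When $\vh$ runs through the class of $(c_1,\ldots,c_{2k})$ modulo $g$, the elements $\mu^{h_i}$ run independently through the cosets $\mu^{c_i}\cH_{q/g}$. By orthogonality and the H\"older inequality, the number of $\vh\in\cR$ in this class is at most
$$
\frac1{\#\cP}\sum_{Q\in\cP}\prod_{i=1}^{2k}\Biggl|\sum_{z\in\cH_{q/g}}\ep(Q(\mu^{c_i}z))\Biggr|\le\frac{M_k(q/g)}{\#\cP}.
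$$
Together with~\eqref{eq:amplify}, \eqref{eq:key} and~\eqref{eq:Am}, this yields
$$
\sum_{x\in\cH_u}|W_m(P_x)|^{2k}\le\frac{m^{1/2}}q\,p^{o(1)}\max_{g\mid m}g^{k+1/2}M_k(q/g).
$$
It remains to use $m\le q$ and to put $r=q/g$.
\end{proof}

\subsection{Concluding the proof}
If $u\ge t^{1/2}$, then $v\ge p^{\varepsilon/6}$ by~\eqref{eq:v}, and~\eqref{eq:goal} follows from Lemma~\ref{lem:square}.

Otherwise $q\ge p^{\varepsilon/2}$. We take $\cP=\cP_d$, so that $\#\cP=p^{2d}$. With $\kappa=\kappa(d,\varepsilon/4)$ from Lemma~\ref{lem:Bour}, we fix an integer
$$
k\ge\max\{d/\kappa,\,16d/\varepsilon\}.
$$
Let $r\mid q$. If $r\ge q^{1/2}$, then Lemma~\ref{lem:Bour} gives
$$
\frac{M_k(r)}{r^{k+1/2}}\ll r^{k-1/2}\left(1+p^{2d-2k\kappa}\right)\ll q^{k-1/2}.
$$
If $r<q^{1/2}$, then the trivial bound gives
$$
\frac{M_k(r)}{r^{k+1/2}}\le p^{2d}q^{(2k-1)/4}\le q^{k-1/2}.
$$
By Lemma~\ref{lem:moment}, we now have $|W(P_x)|\le q^{1-1/(4k)}p^{o(1)}$ for all $x\in\cH_u$. Applying~\eqref{eq:CRT} to the set of all residues modulo $u$, we derive
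$$
|\sigma(P,b;t)|\le tq^{-1/(4k)}p^{o(1)}\le tp^{-\varepsilon/(8k)+o(1)},
$$
which proves~\eqref{eq:goal}.

\section{Proof of Theorem~\ref{thm:main2}}

We keep the notation of Section~\ref{sec:proof1}, and now take $P(z)=az$ and let $\cP$ be the space of multiples of $z$. Lemmas~\ref{lem:energy} and~\ref{lem:moment} give
\begin{equation}
\label{eq:fourth}
\sum_{x\in\cH_u}|W(P_x)|^4\le\left(q^{7/2}+pq^2\right)p^{o(1)},
\end{equation}
uniformly in $b$. If $t$ is square-free, then $u=1$ and $q=t$, and~\eqref{eq:explicit} follows from~\eqref{eq:complete} and~\eqref{eq:fourth}.

We turn to~\eqref{eq:78}. By Theorem~\ref{thm:main1} we may assume that $T<t$. If $u\ge p^{1/2}$, then $v\ge p^{1/6}$ by~\eqref{eq:v}, so $T\ge p^{7/8}\ge p^{1/24}t/v$ and Lemma~\ref{lem:square} applies with $\eta=1/24$.

Now let $u<p^{1/2}$, so that $u<T$. Put $D=p^\varepsilon$ and $\cG=\cG(u,D)$. By Lemma~\ref{lem:crit}, the integers $n\le T$ whose residues lie outside $\cG$ contribute at most $Tp^{-\varepsilon/d+o(1)}$. We complete the remaining sum by~\eqref{eq:complete} and apply~\eqref{eq:CRT}. The H\"older inequality, the second claim of Lemma~\ref{lem:crit} and~\eqref{eq:fourth} show that
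\begin{align*}
\sum_{n\in\cG}\left|W\left(P_{\nu^{f(n)}}\right)\right|&\le u^{3/4}\left(D^3p^{o(1)}\sum_{x\in\cH_u}|W(P_x)|^4\right)^{1/4}\\
&\le D^{3/4}\left(t^{7/8}+u^{1/4}t^{1/2}p^{1/4}\right)p^{o(1)}\le p^{7/8+3\varepsilon/4+o(1)}.
\end{align*}
This is at most $Tp^{-\varepsilon/4+o(1)}$, and~\eqref{eq:78} follows.

\section{Proof of Theorem~\ref{thm:main3}}

As in the work of Garaev~\cite{Gar} and in~\cite{CKS}, we split a Fourier expansion according to the size of the denominators. Theorem~\ref{thm:main1} takes the place of the bounds on Gauss sums used there.

Absorbing $\lambda^{f(0)}$ into $a$ and replacing $\lambda$ by a power, we may assume that $f(0)=0$ and that $f$ has content $1$. Then $f$ is nondegenerate modulo every integer. Put
$$
G(\theta)=\sum_{n\le T}\gamma_n\exp(2\pi i\theta n),\qquad B=\sum_{n\le T}|\gamma_n|^2,
$$
so that $|G(\theta)|^2\le TB$. By Lemma~\ref{lem:ord}, the primes with $t_p<X^{1/4}$ contribute $O(X^{1/2}TB)$.

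For each of the other primes $p\le X$, let $a_p$ attain the maximum and write
$$
\ep(a_p\lambda^{f(n)})=\sum_{b\bmod t_p}c_p(b)\e_{t_p}(bn).
$$
Then $\sum_b|c_p(b)|^2=1$, and Theorem~\ref{thm:main1} with $\varepsilon=1/4$ gives $c_p(b)\ll p^{-\delta}\le X^{-\delta/4}$, where we may take $\delta\le1$. The sum corresponding to $p$ equals $\sum_bc_p(b)G(b/t_p)$.

Let $R=X^{\delta/10}$. At most $R^2$ of the fractions $b/t_p$ have reduced denominator $r\le R$. Estimating these terms individually and applying the Cauchy--Schwarz inequality to the rest, we obtain
$$
\left|\sum_{n\le T}\gamma_n\ep(a_p\lambda^{f(n)})\right|^2\ll R^4X^{-\delta/2}TB+\sum_{\substack{r\mid p-1\\ r>R}}\ \sum_{\substack{c\bmod r\\ \gcd(c,r)=1}}|G(c/r)|^2.
$$
The first term is $TB/R$. Each $r$ occurs for at most $X/r$ primes $p\le X$. Applying Lemma~\ref{lem:sieve} to dyadic ranges of $r$, we see that the second term contributes in total at most
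$$
\sum_{i\ge0,\ 2^iR\le X}\frac X{2^iR}\left(4^{i+1}R^2+T\right)B\ll\left(X^2+XT/R\right)B.
$$
The result follows with $\rho=\delta/10$.

\section{Proof of Theorem~\ref{thm:main4}}

\subsection{Initial transformations}
Treating each subfamily of the polynomials separately, we may restrict the maximum to $a_1\cdots a_r\ne0$. Absorbing the constant terms into the $a_i$, we may assume that the $f_i$ are distinct, nonzero and vanish at $0$.

Take one of the $f_i$ of least degree, divide it by its content and call the result $f$. The $f_i$ proportional to $f$ are of the form $jf$, with $j$ in a set $\cJ$ of nonzero integers. We denote the others by $g_1,\ldots,g_m$. Let $d$ be an upper bound for all the degrees and all $|j|$, $j\in\cJ$. After renaming the coefficients, we have to estimate
$$
U_p=\frac1{t_p}\sum_{n=1}^{t_p}\ep\left(\sum_{j\in\cJ}a_j\lambda^{jf(n)}+\sum_{i=1}^mb_i\lambda^{g_i(n)}\right)
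$$
uniformly in $a_j,b_i\in\F_p^*$. For $m=0$, Theorem~\ref{thm:main1} and Lemma~\ref{lem:ord} suffice. For $m\ge1$ we use small prime factors of $t_p$ to eliminate $g_1,\ldots,g_m$.

\subsection{The factorisation of $t_p$}
The polynomial $g_i(x)-g_i(y)$ is square-free, since a repeated factor would divide both $g_i'(x)$ and $g_i'(y)$. It does not divide $f(x)-f(y)$, because $\deg g_i\ge\deg f$ and $g_i$ is not proportional to $f$. So it has an absolutely irreducible factor $\Phi_i$ which does not divide $f(x)-f(y)$.

Choose a number field containing the coefficients of all the $\Phi_i$, and let $\cL$ be the set of sufficiently large primes which split completely in it. Then $\sum_{\ell\in\cL}1/\ell=\infty$. Modulo a prime ideal above $\ell\in\cL$, the polynomial $\Phi_i$ is defined over $\F_\ell$, absolutely irreducible and coprime to $f(x)-f(y)$. The Weil bound and the B\'ezout theorem give
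\begin{equation}
\label{eq:pairs}
\#\{(x,y)\in\F_\ell^2~:~g_i(x)=g_i(y),\ f(x)\ne f(y)\}\ge\ell/2.
\end{equation}
We may also assume, for all $\ell\in\cL$, that $\ell>d$, that every $g_i$ is nonconstant modulo $\ell$, and that $\lambda$ is not the $\ell$th power of an integer.

Fix an integer $N\ge1$. If $\ell\mid p-1$, then $\ell\,\|\,t_p$ unless $\ell^2\mid p-1$ or $\lambda$ is an $\ell$th power modulo $p$. By the Dirichlet and Chebotarev theorems, each of these two sets of exceptional primes has density $1/(\ell(\ell-1))$. Furthermore, for finitely many $\ell$ the conditions $\ell\mid p-1$ are independent and have densities $1/(\ell-1)$.

We choose a finite set $\cL_0\subseteq\cL$ for which $\sum_{\ell\in\cL_0}\ell^{-2}$ is small enough and $\sum_{\ell\in\cL_0}\ell^{-1}$ is large enough. By the Chebyshev inequality, outside a set of primes $p$ of upper density at most $1/N$, at least $mN$ primes of $\cL_0$ divide $t_p$ exactly once. By Lemma~\ref{lem:ord} we may also discard the primes with $t_p<X^{1/4}$. For large $X$ and each remaining $p\le X$, we then have a factorisation
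$$
t_p=q_0q_1\cdots q_m
$$
into pairwise coprime factors, where each of $q_1,\ldots,q_m$ is a product of $N$ distinct primes from $\cL_0$ and $q_0\ge p^{1/5}$.

\subsection{The sum $U_p$}
Write $\lambda=\mu_0\mu_1\cdots\mu_m$ in $\F_p^*$ with $\mu_i$ of order $q_i$. We regard $U_p$ as an expectation over a uniformly random residue $n$ modulo $t_p$. Its reductions $n_i$ modulo $q_i$ are independent, and for any $g\in\Z[x]$,
$$
\lambda^{g(n)}=\mu_0^{g(n_0)}\cdots\mu_m^{g(n_m)}.
$$
Independently for each $1\le i\le m$, choose $n_i'$ uniformly among the residues with $g_i(n_i')\equiv g_i(n_i)\bmod q_i$.

We condition on $n_0$ and on the values $g_i(n_i)\bmod q_i$, $1\le i\le m$. Then $n_1,\ldots,n_m$ remain independent, $n_1',\ldots,n_m'$ are independent copies of them, and the factor $\ep(b_i\lambda^{g_i(n)})$ no longer depends on $n_i$. We apply the Cauchy--Schwarz inequality $m$ times, as in the box norm inequality of Gowers~\cite{Gow}. The $i$th application duplicates $n_i$ and removes the factors containing $b_i$. Undoing the conditioning with the H\"older inequality, we obtain
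\begin{equation}
\label{eq:box}
|U_p|^{2^m}\le\E\,\ep\left(Q\bigl(\mu_0^{f(n_0)}\bigr)\right),
\end{equation}
where
$$
Q(z)=\sum_{j\in\cJ}a_jz^j\prod_{i=1}^m\left(\mu_i^{jf(n_i)}-\mu_i^{jf(n_i')}\right)
$$
is a random element of $\cP_d$ which is independent of $n_0$.

Every $j\in\cJ$ is prime to $q_1\cdots q_m$. So $Q=0$ only if $f(n_i)\equiv f(n_i')\bmod q_i$ for some $i\ge1$. The reductions of $(n_i,n_i')$ modulo the $N$ primes $\ell\mid q_i$ are independent, and each pair counted in~\eqref{eq:pairs} occurs with probability at least $1/(d\ell)$. Hence $Q=0$ with probability at most $m(1-1/(2d))^N$.

\subsection{Concluding the proof}
For $Q\ne0$ we apply Theorem~\ref{thm:main1}, with $\mu_0$ in place of $\lambda$ and $\varepsilon=1/5$, to the average over $n_0$ in~\eqref{eq:box}. This gives
$$
|U_p|^{2^m}\le m\left(1-\frac1{2d}\right)^N+O(p^{-\delta}).
$$
Using $|U_p|\le1$ for the discarded primes, we conclude that
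$$
\limsup_{X\to\infty}\frac{\log X}X\sum_{p\le X}\max_{a_j,b_i\in\F_p^*}|U_p|\le\frac1N+\left(m\left(1-\frac1{2d}\right)^N\right)^{2^{-m}},
$$
and it remains to let $N\to\infty$.

\section{Proof of Theorem~\ref{thm:main5}}

Let $\kappa=\kappa(1,\varepsilon)$ be as in Lemma~\ref{lem:Bour} and fix $k$ with $2k-3\ge1/\kappa$. By orthogonality and Lemma~\ref{lem:Bour}, for $2k-3\le j\le2k$, any signs and any $c\in\F_p$, the equation
\begin{equation}
\label{eq:count}
\pm\lambda^{h_1}\pm\ldots\pm\lambda^{h_j}=c,\qquad |h_1|,\ldots,|h_j|<T,
\end{equation}
has $O(T^j/p)$ solutions.

Expanding the moment and writing the variables as $n+h_1,\ldots,n+h_{2k}$ with $h_1=0$, we have
$$
\sum_{a\in\F_p}\left|\sum_{n\le T}\gamma_n\ep(a\lambda^n)\right|^{2k}=p\sum_{\vh}\sum_{n\in\Z}\prod_{i=1}^k\gamma_{n+h_i}\overline{\gamma_{n+h_{k+i}}},
$$
where $\vh$ runs over the vectors with $h_1=0$, all $|h_i|<T$ and
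$$
\lambda^{h_1}+\ldots+\lambda^{h_k}=\lambda^{h_{k+1}}+\ldots+\lambda^{h_{2k}}.
$$
By the count for~\eqref{eq:count} there are $O(T^{2k-1}/p)$ such vectors. Fixing the common value of two equal coordinates and using this count for the remaining free coordinates, we see that only $O(T^{2k-2}/p)$ of them have a repetition. The sum over $n$ is at most $T$ in absolute value for these vectors and at most $C_k(\Gamma)$ for the others. Hence the moment is $O(T^{2k-1}(1+C_k(\Gamma)))$, which gives the result.

\section{Possible improvements}

Sharper bounds on the additive energy of subgroups, or the use of Lemma~\ref{lem:moment} with $k\ge3$, lead to versions of~\eqref{eq:explicit} which are better for smaller $t$. They do not affect the exponent $7/8$, which comes from the main term $r^4$ in Lemma~\ref{lem:energy}. To lower it by this method one would need cancellation in the sum over $\vh$ in~\eqref{eq:key}. In particular, we do not reach sums of length $p^\varepsilon$ when $t$ is close to $p$.

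The proof of Theorem~\ref{thm:main4} needs $t_p$ to have many small prime factors and gives no power saving. It would be interesting to know whether a bound as in Theorem~\ref{thm:main1} holds for several polynomials and every prime. We cannot prove this even for $a\lambda^n+b\lambda^{n^2}$ when $t$ is prime.

\end{document}
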